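\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\by}{\mathbf y}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fE}{\mathfrak E}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ovl}{\overline}
\newcommand{\eu}{\chi_{\rm top}}
\DeclareMathOperator{\supp}{supp}
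\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Decorations and Monomial Demazure Crystals]
{Decorations on Geometric Crystals and Monomial Demazure Crystals
for All Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakashima conjectured that the Berenstein--Kazhdan decoration is a sum over
monomial realizations of Demazure crystals. We prove this for every simple
group and show that the reduced words for which it holds are exactly the
adapted ones. For these words the Demazure crystals form the Hilbert basis of
the dual of the Berenstein--Kazhdan cone, and the facets of that cone are given
by the monomials with coefficient one. We also give a closed formula for the
coefficients, valid for every reduced word.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Laurent monomials enter the theory of crystal bases in two ways. In the
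monomial realization of Nakajima and Kashiwara \cite{Nj2,K2}, they are the
elements of a crystal. In the theory of Berenstein and Kazhdan \cite{BK}, they
are the terms of a function $f_B$ on a geometric crystal, the decoration, whose
ultra-discretization cuts out the highest weight crystals of the Langlands dual
algebra. Let $G$ be a simply connected simple complex group with Lie algebra
$\g$. Each reduced word $\bi$ of the longest element $w_0$ gives a chart
$t\Theta_\bi(c)$ in which
\[
 f_B(t\Theta_\bi(c))=\sum_{i\in I}\bigl(\Phi_i(c)+\alpha_i(t)\Psi_i(c)\bigr),
\]
where the generalized minors $\Phi_i,\Psi_i$ are Laurent polynomials in $c$.
Nakashima conjectured that for a suitable word the monomials of each of these
minors form a Demazure crystal in a monomial realization
(Conjecture \ref{conj} below). He proved this for type $A_n$ in \cite{N1} and
for types $B_n,C_n,D_n$ in \cite{N2}, by computing the minors for one word in
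each type.

Later, Kanakubo, Koshevoy and Nakashima \cite{KKN1,KKN2} gave algorithms which
list the monomials of $\Phi_i$ for an arbitrary word. These cover the classical
types, $G_2$, and some of the indices $i$ in types $E$ and $F$. For adapted
sequences, in which any two adjacent indices alternate, Kanakubo \cite{Ka}
conjectured a description of polyhedral realizations by monomial crystals. He
proved it in classical finite and affine types and in rank two.

In this article we prove Nakashima's conjecture in all types and find its exact
range:
\begin{quote}
{\it For every simple $\g$ and every reduced word $\bi$ of $w_0$, the
conjectured expansions hold if and only if $\bi$ is adapted}
(Theorems \ref{thm-dem} and \ref{thm-conv}).
\end{quote}
The Demazure crystals are explicit. If $k$ is the position for which
$w=s_{i_N}\cdots s_{i_{k+1}}$ sends $\alpha_{i_k}$ to $\alpha_i$, then the
monomials of $\Phi_i$ form the Demazure crystal of $w$ in $B(\Lambda_{i_k})$.
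We prove three further results, which go beyond the conjecture.
\begin{enumerate}
\item For every reduced word, each coefficient of the decoration is an explicit
finite sum of products of binomial coefficients (Theorem \ref{thm-closed}).
\item For adapted words, a coefficient equals $1$ exactly when the monomial
satisfies one quadratic equation. These monomials give precisely the facets of
the cone defined by the decoration (Theorems \ref{thm-one} and \ref{thm-hilb}).
This proves, for adapted words of all types, the coefficient criterion which
Koshevoy and Schumann \cite{KS} conjectured for simply-laced string cones.
\item For adapted words, the union of the Demazure crystals is the Hilbert basis
of the dual cone (Theorem \ref{thm-hilb}). Thus it can be recovered from the
ultra-discretization alone.
\end{enumerate}
The sum in (i) has terms of both signs. For adapted words we also identify each
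coefficient with the total Betti number of a smooth projective variety, but we
do not obtain a combinatorial count without cancellation.

The proofs are uniform in the type. We build $\Phi_i$ from a single variable by
rational substitutions, one for each letter of the word. For an adapted word
each substitution acts on the set of monomials as a Demazure operator. To see
this we use the fixed points of a diagram automorphism on a graded quiver
variety.

Several ingredients are known, mostly in simply-laced types. There, Hernandez
and Leclerc \cite{HL} identified the dual PBW generators of an adapted word with
truncated $q$-characters of fundamental modules, and Nakajima \cite{Nj2} showed
that the monomials of a standard module form a crystal. Gibson \cite{Gi} showed
that truncations of the product monomial crystals of \cite{KTWWY} are unions of
Demazure crystals. Our Proposition \ref{pro-rec}(i) extends his result to all
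types, and the simply-laced case of Theorem \ref{thm-dem} is close to a
combination of these works. For the other types, a related crystal property is
conjectured in \cite{FHR}. The Grassmannian fibrations and the resolution of the
diagonal used below are due to Nakajima \cite{Nj1,Nj2}, the latter following
\cite{ES}. Fixed points of diagram automorphisms on quiver varieties are studied
in \cite{HeLi}. The expansion in (i) follows the method used for
$F$-polynomials in \cite{Gu,LMN}, and saturation and vertices of Newton
polytopes of $F$-polynomials are studied in \cite{Fe}.

Sect.\,2 fixes the notation, and Sect.\,3 recalls the monomial realization and
the conjecture. Sect.\,4 treats arbitrary words and Sect.\,5 adapted words. In
Sect.\,6 we show that the conjectured expansions fail for all other words.

\section{Preliminaries and Notations}

\subsection{The decoration}
Let $I=\{1,\dots,n\}$. Let $\alpha_i,h_i,\Lambda_i$ $(i\in I)$ be the simple
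roots, simple coroots and fundamental weights of $\g$, and put
$\ba_{ij}=\alpha_j(h_i)$. We set $\rho_i=(\alpha_i,\alpha_i)/2$, normalized so
that $\min_i\rho_i=1$. Let $\Delta_+$ be the set of positive roots and
$N=|\Delta_+|$, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

Let $T,U\subset G$ be the maximal torus and the positive maximal unipotent
subgroup. Put
\[
 x_i(z)=\exp(ze_i),\quad y_i(z)=\exp(zf_i),\quad
 \ovl s_i=x_i(-1)y_i(1)x_i(-1),\quad \by_i(c)=y_i(c)\alpha_i^\vee(c^{-1}).
\]
The representative $\ovl w$ is the product of the $\ovl s_i$ along a reduced
word of $w$. Calculations in $SL_2$, and the fact that $x_i$ and $y_j$ commute
for $j\ne i$, give
\begin{equation}\label{push}
\begin{gathered}
 \by_i(c)=x_i(c^{-1})\,\ovl s_i\,x_i(c),\qquad
 \by_i(c)x_i(z)=x_i\Bigl(\frac{z}{c(c+z)}\Bigr)\by_i(c+z),\\
 \by_j(c)x_i(z)=x_i(c^{-\ba_{ji}}z)\by_j(c)\quad(j\ne i).
\end{gathered}
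\end{equation}
Let $\chi_i:U\to\C$ be the additive character with
$\chi_i(x_j(z))=\delta_{ij}z$. The {\it decoration} \cite{BK} is the function
\[
 f_B(u't\ovl w_0u)=\sum_{i\in I}\bigl(\chi_i(u)+\chi_i(u')\bigr)
 \qquad(u,u'\in U,\ t\in T).
\]
For a reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$ there are unique $u,u'\in U$
with
\[
 \Theta_\bi(c):=\by_{i_1}(c_1)\cdots\by_{i_N}(c_N)=u'\ovl w_0u .
\]
Put $\Phi_i=\chi_i(u)$ and $\Psi_i=\chi_i(u')$. Then
$f_B(t\Theta_\bi(c))=\sum_i(\Phi_i+\alpha_i(t)\Psi_i)$. In terms of generalized
minors,
\[
 \Phi_i=\Delta_{w_0\Lambda_i,s_i\Lambda_i}(\Theta_\bi(c)),\qquad
 \Psi_{i^*}=\Delta_{w_0s_i\Lambda_i,\Lambda_i}(\Theta_\bi(c)).
\]
The anti-automorphism of $G$ which fixes all $x_i(z),y_i(z)$ and inverts $T$
fixes $\ovl w_0$, preserves $\chi_i$, and sends $\by_i(c)$ to $\by_i(c^{-1})$.
Hence, with $\bi^{\rm op}$ the reversed word,
\begin{equation}\label{dual}
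 \Psi_i^{\bi}(c_1,\dots,c_N)=\Phi_i^{\bi^{\rm op}}(c_N^{-1},\dots,c_1^{-1}).
\end{equation}

We write $d_l(M)$ for the exponent of $c_l$ in a Laurent monomial $M$, and
$d(M)=(d_l(M))_l$. The set of monomials occurring in a Laurent polynomial $F$ is
$\supp F$.

\begin{thm}[{\cite[Theorems 3.10 and 5.8]{BZ}}]\label{thm-bz}
For every reduced word of $w_0$, the $\Phi_i$ are Laurent polynomials with
positive integer coefficients. The inequalities $\langle d(M),x\rangle\ge0$,
where $M\in\bigcup_i\supp\Phi_i$, define the string cone of the Langlands dual
algebra. This cone is contained in $\R_{\ge0}^N$.
\end{thm}

\subsection{Words}
Let $(i_1,\dots,i_N)$ be a word containing every index, not necessarily reduced.
We call $i_l$ the {\it color} of $l$ and of $c_l$. Let $l^+$ and $l^-$ be the
next and the previous position of color $i_l$, or $\pm\infty$ if there is none.
Put
\begin{equation}\label{Al}
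 A_l=c_lc_{l^+}\prod_{l<j<l^+}c_j^{\ba_{i_j,i_l}}\quad(l^+\le N),\qquad
 \beta_l=s_{i_N}\cdots s_{i_{l+1}}\alpha_{i_l}.
\end{equation}
We grade monomials by $\deg c_l=\beta_l$. If $l_i$ is the last position of color
$i$, then
\begin{equation}\label{tri}
 \beta_{l_i}\in\alpha_i+\sum_{j:\,l_j>l_i}\Z\alpha_j .
\end{equation}

\begin{lem}\label{lem-ker}
The $N-n$ vectors $d(A_l)$ form a basis of the kernel of the linear map
$d\mapsto\sum_ld_l\beta_l$ on $\R^N$.
\end{lem}

\begin{proof}
Put $u_j=s_{i_N}\cdots s_{i_{j+1}}$ and $i=i_l$. Summing
$u_{j-1}\alpha_i=u_j\alpha_i-\ba_{i_j,i}\beta_j$ over $l<j\le l^+$ gives
$\deg A_l=0$. The vectors $d(A_l)$ are independent, since the first variable in
$A_l$ is $c_l$. By \eqref{tri} the map has rank $n$.
\end{proof}

For a reduced word of $w_0$ the $\beta_l$ enumerate $\Delta_+$. We then define
$k(i)$ and $k'(i)$ by
\[
 \beta_{k(i)}=\alpha_i,\qquad \beta_{k'(i)}=\alpha_{i^*}.
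\]
The second condition is equivalent to
$s_{i_1}\cdots s_{i_{k'-1}}\alpha_{i_{k'}}=\alpha_i$ for $k'=k'(i)$.

\section{Monomial Realization of Crystals}

\subsection{Definitions and the conjecture}
A {\it sign} is a family of integers $p=(p_{ij})_{i\ne j}$ with
$p_{ij}+p_{ji}=1$. Let $\cY(p)$ be the set of Laurent monomials in variables
$Y_{m,i}$ $(m\in\Z,\ i\in I)$, and put
\[
 A_{m,i}=Y_{m,i}Y_{m+1,i}\prod_{j\ne i}Y_{m+p_{ji},j}^{\ba_{ji}}.
\]
The weight of $Y=\prod Y_{m,i}^{d_{m,i}}$ is $\sum d_{m,i}\Lambda_i$, and
\[
 \varphi_i(Y)=\max_m\sum_{m'\le m}d_{m',i},\qquad
 \varepsilon_i(Y)=\max_m\Bigl(-\sum_{m'>m}d_{m',i}\Bigr).
\]
Both maxima are attained at the same values of $m$. If $\varphi_i(Y)>0$, put
$\tf_iY=YA_{m,i}^{-1}$ for the smallest such $m$. If $\varepsilon_i(Y)>0$, put
$\te_iY=YA_{m,i}$ for the largest such $m$. In the remaining cases the operators
give $0$. We write $\te_i^{\max}Y=\te_i^{\,\varepsilon_i(Y)}Y$, and $B(Y)$ for
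the connected component of $Y$.

By \cite{K2,Nj2}, $B(Y_{m,i})$ is isomorphic to $B(\Lambda_i)$ and has highest
element $Y_{m,i}$. Dually, $B(Y_{m,i}^{-1})$ is isomorphic to
$B(\Lambda_{i^*})$ and has lowest element $Y_{m,i}^{-1}$.

For a set $\cS$ of monomials let
$\fF_i\cS=\{\tf_i^{\,s}Y\mid Y\in\cS,\ s\ge0\}\setminus\{0\}$, and define
$\fE_i\cS$ in the same way with $\te_i$. For a reduced expression
$w=s_{j_1}\cdots s_{j_r}$, the {\it Demazure crystal} \cite{K1} and the
{\it opposite Demazure crystal} are
\[
 B_w^-(Y_{m,i})=\fF_{j_1}\cdots\fF_{j_r}\{Y_{m,i}\},\qquad
 B_w^+(Y_{m,i}^{-1})=\fE_{j_1}\cdots\fE_{j_r}\{Y_{m,i}^{-1}\}.
\]
A {\it labelling} of a word is an identification $c_l=Y_{m_l,i_l}$ with
$m_l<m_{l^+}$. In the {\it standard} labelling, used in \cite{N1,N2}, $l$ is the
$m_l$-th position of its color.

\begin{conj}[\cite{N1,N2}]\label{conj}
There are a reduced word of $w_0$ and a sign such that, for each $i\in I$,
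$\Phi_i$ is a combination with positive integer coefficients of the monomials of
a Demazure crystal in a fundamental crystal, and the same holds for $\Psi_i$
with an opposite Demazure crystal.
\end{conj}

\subsection{Adapted words}\label{sec-ad}

\begin{df}[cf.\ \cite{KN}]
A word is {\it adapted} if the letters $i$ and $j$ alternate in it whenever
$\ba_{ij}<0$.
\end{df}

Adapted reduced words of $w_0$ exist in every type. Indeed, split $I$ into two
sets of pairwise non-adjacent indices, and write these sets alternately in $h$
blocks, where $h$ is the Coxeter number. If $w_0=-1$, one may also take
$(j_1,\dots,j_n)^{h/2}$ for any ordering of $I$. See
\cite[Ch.\,V, \S6, no.\,2 and Ex.\,2]{Bo}. The words of \cite{N1,N2} are adapted.

Let $\bi$ be an adapted reduced word of $w_0$. Put $p_{ij}=1$ if the first $i$
precedes the first $j$, and $p_{ij}=0$ otherwise. Extend $\bi$ to an adapted
sequence $(i_l)_{l\in\Z}$ as follows. On the right, repeat the list of all
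indices in the order of their last occurrences in $\bi$. On the left, repeat the
list in the order of their first occurrences.

The standard labelling extends to a bijection between $\{c_l\}_{l\in\Z}$ and
$\{Y_{m,i}\}$. Define $A_l$ for all $l\in\Z$ by the formula in \eqref{Al}. Then
$A_l=A_{m_l,i_l}$, and these monomials are multiplicatively independent.
{\it For an adapted word we always use this sign and this labelling.} Reversing
the sequence and inverting all variables exchanges $\te_i$ and $\tf_i$
(cf.\ \cite[Sect.\,5.2]{N2}).

Let $M_0$ be a monomial with $d_l(M_0)\ge0$ for all $l$ of color $i$. We call
\begin{equation}\label{box}
 \Bigl\{M_0\prod_{l:\,i_l=i}A_l^{-u_l}\Bigm|0\le u_l\le d_l(M_0)\Bigr\}
\end{equation}
an {\it $i$-box}. The elementwise product of two $i$-boxes is an $i$-box.

\begin{lem}\label{lem-box}
\begin{enumerate}
\item Let $M$ lie in an $i$-box and let $i_l=i$. If $d_l(M)>0$, then
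$MA_l^{-1}$ lies in the box. If $d_{l^+}(M)<0$, then $MA_l$ lies in the box. In
particular, the box together with $0$ is stable under $\te_i$ and $\tf_i$.
\item $\te_i^{\max}(M^s)=(\te_i^{\max}M)^s$ for every monomial $M$ and $s\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In \eqref{box} we have $d_l(M)=d_l(M_0)-u_l-u_{l^-}$. So $d_l(M)>0$ forces
$u_l<d_l(M_0)$, and $d_{l^+}(M)<0$ forces $u_l>0$. By the definition of the
operators, $\tf_iM=MA_l^{-1}$ implies $d_l(M)>0$, and $\te_iM=MA_l$ implies
$d_{l^+}(M)<0$.

(ii) For $j$ of color $i$ put $t_j=-\sum_{j'>j,\,i_{j'}=i}d_{j'}$.
Multiplication by $A_l$, where $i_l=i$, lowers $t_j$ by $2$, $1$ or $0$
according as $j<l$, $j=l$ or $j>l$. Suppose $\te_iM=MA_l$. Then $t_l(M^s)$ is
maximal, is at least $s$, and exceeds $t_j(M^s)$ by at least $s$ for $j>l$.
Hence $\te_i^{\,s}(M^s)=M^sA_l^s=(\te_iM)^s$. Iterate, using
$\varepsilon_i(M^s)=s\varepsilon_i(M)$.
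\end{proof}

\section{Explicit form of $f_B$ for arbitrary words}

\subsection{Main theorem}
Let $\bi$ be any reduced word of $w_0$. For positions $l\le r$ of the same color
put
\[
 A_{[l,r]}=\prod_{l\le j<r,\ i_j=i_r}A_j,\qquad\text{so that }A_{[r,r]}=1.
\]
Fix $i\in I$ and $k=k(i)$. Let $\mathcal P$ be the set of pairs $(l,r)$ with
$k\le l<r\le N$ and $i_l=i_r$. For $m=(m_{l,r})\in\Z_{\ge0}^{\mathcal P}$ put
\[
 M_r(m)=c_k\prod_{(l',r')\in\mathcal P,\ r'\le r}A_{[l',r']}^{-m_{l',r'}},\qquad
 P_{l,r}(m)=d_l(M_{r-1}(m))-\sum_{(l',r)\in\mathcal P,\ l'<l}m_{l',r}.
\]
We use $\binom Pm=P(P-1)\cdots(P-m+1)/m!$ for all $P\in\Z$.

\begin{thm}\label{thm-closed}
For every simple $\g$ and every reduced word of $w_0$,
\[
 \Phi_i=\sum_{m\in\Z_{\ge0}^{\mathcal P}}\Biggl(\,\prod_{(l,r)\in\mathcal P}
 \binom{P_{l,r}(m)}{m_{l,r}}\Biggr)M_N(m).
\]
Each monomial equals $M_N(m)$ for only finitely many $m$. In particular,
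$\Phi_i$ is homogeneous of degree $\alpha_i$.
\end{thm}

By \eqref{dual} this also determines $\Psi_i$, which has degree
$-\alpha_{i^*}$.

\subsection{Proof of Theorem \ref{thm-closed}}
For $l\le r$ of the same color put
\[
 S_{l,r}=\sum_{l\le j\le r,\ i_j=i_r}A_{[j,r]}^{-1}.
\]
Let $D_r$ be the substitution
\begin{equation}\label{Dr}
 D_r(c_l)=c_l\,\frac{S_{l,r}}{S_{l^+,r}}\qquad(l<r,\ i_l=i_r)
\end{equation}
which fixes all other variables. The ratios in \eqref{Dr} tend to $1$ as
$c_r\to\infty$, so $D_r$ defines an endomorphism of the field of rational
functions. For $k\le r$ put
\[
 Z_{k,r}=D_rD_{r-1}\cdots D_{k+1}(c_k),\qquad Z_{k,k}=c_k.
\]
This function depends only on $c_k,\dots,c_r$.

\begin{pro}\label{pro-Z}
We have $\Phi_i=Z_{k(i),N}$.
\end{pro}

\begin{proof}
We show by induction on $r$ that
\begin{equation}\label{BS}
 \by_{i_1}(c_1)\cdots\by_{i_r}(c_r)\in
 U\cdot\ovl s_{i_1}x_{i_1}(Z_{1,r})\cdots\ovl s_{i_r}x_{i_r}(Z_{r,r}).
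\end{equation}
Let $j=i_r$ and write $\by_j(c_r)=x_j(c_r^{-1})\ovl s_jx_j(c_r)$. Move the
factor $x_j(c_r^{-1})$ to the far left by \eqref{push}. We claim that
immediately to the left of a position $l$ of color $j$, its argument is
$A_{[l,r]}^{-1}/(c_lS_{l,r})$.

This holds for $l=r$. Suppose it holds for $l^+$. Passing the letters between
$l$ and $l^+$ multiplies the argument by $c_lc_{l^+}A_l^{-1}$, so it becomes
$z=c_lA_{[l,r]}^{-1}/S_{l^+,r}$. Passing position $l$ replaces $c_l$ by
$c_l+z=D_r(c_l)$, and replaces $z$ by
$z/(c_l(c_l+z))=A_{[l,r]}^{-1}/(c_lS_{l,r})$. This proves the claim.

Thus the left side of \eqref{BS} lies in
\[
 U\cdot\by_{i_1}(D_rc_1)\cdots\by_{i_{r-1}}(D_rc_{r-1})\,\ovl s_jx_j(c_r),
\]
and \eqref{BS} follows from the induction hypothesis.

Take $r=N$ and put $w_k=s_{i_{k+1}}\cdots s_{i_N}$. We get
$\Theta_\bi(c)\in U\ovl w_0u_1\cdots u_N$, where
$u_k=\ovl w_k^{\,-1}x_{i_k}(Z_{k,N})\ovl w_k$ lies in the root subgroup of
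$\beta_k$. Hence $\Phi_i=\chi_i(u_k)$ for $k=k(i)$.

For this $k$ we have $w_k\alpha_i=\alpha_{i_k}$. So conjugation by $\ovl w_k$
sends $x_i(z)$ to $x_{i_k}(\epsilon z)$ and $\ovl s_i$ to
$\alpha_{i_k}^\vee(\epsilon)\ovl s_{i_k}$, for some $\epsilon\in\C^\times$. As
$w_ks_i=s_{i_k}w_k$ is longer than $w_k$, we have
$\ovl w_k\ovl s_i=\ovl s_{i_k}\ovl w_k$. Therefore $\epsilon=1$ and
$\chi_i(u_k)=Z_{k,N}$.
\end{proof}

We now expand in formal power series in the $A_l^{-1}$. The substitution $D_r$
multiplies each monomial by a series with constant term $1$, so it may be
applied term by term. Fix $r$, let $l,l'$ run over the positions of color $i_r$
in $[k,r)$, and put $T_l=S_{l,r}/S_{l^+,r}$. For a monomial $M$ in
$c_k,\dots,c_{r-1}$ we have
\[
 D_r(M)=M\prod_lT_l^{d_l(M)},\qquad
 T_l=1+A_{[l,r]}^{-1}\prod_{l'>l}T_{l'}^{-1}.
\]
Expand the powers of $T_l$ by the binomial series, in increasing order of $l$.
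This gives
\[
 D_r(M)=M\sum_{(m_l)}\prod_l
 \binom{d_l(M)-\sum_{l'<l}m_{l'}}{m_l}A_{[l,r]}^{-m_l}.
\]
Applying this for $r=k+1,\dots,N$ and using Proposition \ref{pro-Z}, we obtain
the formula. The finiteness and the homogeneity follow from
Lemma \ref{lem-ker}. \qed

\medskip
The following property of $D_r$ is needed in the next section.

\begin{lem}\label{lem-D}
We have $D_r(c_{r^-})=c_{r^-}(1+A_{r^-}^{-1})$. For $l<r^-$ of color $i_r$, the
substitution $D_r$ fixes $c_l(1+A_l^{-1})$.
\end{lem}

\begin{proof}
The first claim is a case of \eqref{Dr}. For the second, omit the index $r$ from
$S_{l,r}$. The only variable of color $i_r$ in $c_lA_l^{-1}$ is $c_{l^+}$, with
exponent $-1$. Hence
\[
 D_r(c_l+c_lA_l^{-1})=c_l\,(S_l+A_l^{-1}S_{l^{++}})/S_{l^+}.
\]
Now use $S_l=S_{l^+}+A_{[l,r]}^{-1}$ and
$A_l^{-1}S_{l^{++}}=A_l^{-1}S_{l^+}-A_{[l,r]}^{-1}$.
\end{proof}

\section{Explicit form of $f_B$ for adapted words}

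\subsection{Main theorems}
In this section $\g$ is any simple Lie algebra and $\bi$ is any adapted reduced
word of $w_0$. We use the conventions of \ref{sec-ad}.

\begin{thm}\label{thm-dem}
Let $i\in I$, $k=k(i)$ and $k'=k'(i)$. Put $w=s_{i_N}\cdots s_{i_{k+1}}$ and
$w'=s_{i_1}\cdots s_{i_{k'-1}}$. Then
\[
 \Phi_i=\sum_{M\in B^-_w(c_k)}\kappa(M)\,M,\qquad
 \Psi_i=\sum_{M\in B^+_{w'}(c_{k'}^{-1})}\kappa(M)\,M,
\]
where all $\kappa(M)$ are positive integers. In particular,
Conjecture \ref{conj} is true for every $\g$.
\end{thm}

A monomial of $\Phi_i$ is uniquely written as $M=c_k\prod A_l^{-v_l}$, and a
monomial of $\Psi_i$ as $M=c_{k'}^{-1}\prod A_l^{v_l}$. In these two cases we
put, respectively,
\[
 q(M)=\sum_l\rho_{i_l}v_l\,d_l(M),\qquad
 q(M)=-\sum_l\rho_{i_l}v_l\,d_{l^+}(M).
\]

\begin{thm}\label{thm-one}
Let $F$ be one of the $\Phi_i,\Psi_i$, and let $M\in\supp F$. Then $q(M)\ge0$,
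and the following are equivalent:
\begin{enumerate}
\item $\kappa(M)=1$;
\item $q(M)=0$;
\item $d(M)$ is a vertex of the Newton polytope of $F$.
\end{enumerate}
If $\g$ is simply-laced, then $\kappa(M)\ge q(M)+1$.
\end{thm}

Let $\mathcal H\subset\Z^I\times\Z^N$ be the set of exponents of
$f_B(t\Theta_\bi(c))$ as a Laurent polynomial in the $\alpha_i(t)$ and the
$c_l$. The {\it Berenstein--Kazhdan cone} is
\[
 \mathcal C=\{y\in\R^I\times\R^N\mid
 \langle h,y\rangle\ge0\text{ for all }h\in\mathcal H\}.
\]
Its dual cone $\mathcal C^\vee$ is generated by $\mathcal H$.

\begin{thm}\label{thm-hilb}
The set $\mathcal H$ is the Hilbert basis of $\mathcal C^\vee$, that is, the
minimal generating set of the monoid $\mathcal C^\vee\cap(\Z^I\times\Z^N)$. The
facets of $\mathcal C$ correspond bijectively to the monomials of the decoration
with coefficient $1$. The facets of the string cone correspond to those among
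them which occur in the $\Phi_i$.
\end{thm}

\begin{ex}
Let $\g$ be of type $G_2$ with $\ba_{12}=-3$, and let $\bi=(2,1,2,1,2,1)$. Then
\[
 A_1=\frac{c_1c_3}{c_2^3},\quad A_2=\frac{c_2c_4}{c_3},\quad
 A_3=\frac{c_3c_5}{c_4^3},\quad A_4=\frac{c_4c_6}{c_5}.
\]
We have $\Phi_1=c_6$ and
\begin{align*}
 \Phi_2={}&c_1+\frac{c_2^3}{c_3}+3\frac{c_2^2}{c_4}+3\frac{c_2c_3}{c_4^2}
 +\frac{c_3^2}{c_4^3}+3\frac{c_2c_4}{c_5}+2\frac{c_3}{c_5}+\frac{c_4^3}{c_5^2}\\
 &+3\frac{c_2}{c_6}+3\frac{c_3}{c_4c_6}+3\frac{c_4^2}{c_5c_6}
 +3\frac{c_4}{c_6^2}+\frac{c_5}{c_6^3}.
\end{align*}
These $13$ monomials form $B(c_1)\cong B(\Lambda_2)$ without its lowest element.
The terms with coefficient $1$ give the facets of the string cone:
\[
 x_1\ge0,\qquad 6x_2\ge2x_3\ge3x_4\ge2x_5\ge6x_6\ge0 .
\]
\end{ex}

\subsection{Varieties of subrepresentations}
If $\g$ is simply-laced, let $\hat I$ be its Dynkin diagram and
$\sigma={\rm id}$. If $\g$ is of type $B_n,C_n,F_4,G_2$, let $\hat I$ be the
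diagram $A_{2n-1},D_{n+1},E_6,D_4$, with its standard automorphism $\sigma$ of
order $2,2,2,3$ respectively. The $\sigma$-orbits $\hat I_i$ are indexed by
$i\in I$ in such a way that $|\hat I_i|=\rho_i$, no edge joins two vertices of
one orbit, and each $x\in\hat I_i$ has exactly $-\ba_{ij}$ neighbors in
$\hat I_j$ for $j\ne i$.

Consider the quiver with vertices $a=(l,x)$, where $l\in\Z$ and
$x\in\hat I_{i_l}$. It has an arrow $(l,x)\to(j,y)$ when $x,y$ are adjacent and
$l^-<j<l$. We call $l$ the {\it level} of $a$ and $i_l$ its color, and we put
$a^\pm=(l^\pm,x)$. Because the sequence is adapted, every arrow
$(l,x)\to(j,y)$ satisfies
\begin{equation}\label{inter}
 j^-<l^-<j<l<j^+<l^+ .
\end{equation}
Moreover, $a\to b$ is an arrow if and only if $b\to a^-$ is one.

Fix $k\in\Z$ and $s\ge1$. Put $F_a=\C^s$ at level $k$ and $F_a=0$ elsewhere. We
define a representation $R$, with maps $\phi_{ba}:R_a\to R_b$, by induction on
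the level. Put $R_a=F_a$ at levels $\le k$. At higher levels put
\[
 R_a=\ker\Bigl(\sum_b\phi_{a^-b}:\bigoplus_{a\to b}R_b\to R_{a^-}\Bigr),
\]
and let the $\phi_{ba}$ be the projections. Let $J_a:R_a\to F_a$ be the identity
at level $k$ and zero elsewhere. Then for every $a$ the sequence
\begin{equation}\label{exact}
 0\to R_a\to F_a\oplus\bigoplus_{a\to b}R_b\to R_{a^-}
\end{equation}
is exact, where the last map vanishes on $F_a$. The automorphism $\sigma$ acts
on $R$, through the identity of $\C^s$ at level $k$. The representation for
general $s$ is the one for $s=1$ tensored with $\C^s$.

Let $v=(v_l)$ be a finitely supported family of non-negative integers with
$v_l=0$ for $l<k$. Put $M_v=c_k^s\prod A_l^{-v_l}$. Let $\fM_s(v)$ be the
projective variety of subrepresentations $V\subset R$ with
$\dim V_{(l,x)}=v_l$ for all $(l,x)$. For such $V$, the sequence \eqref{exact}
restricts to a complex
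\[
 V_a\xrightarrow{\ \iota_a\ }E_a\xrightarrow{\ \tau_a\ }V_{a^-},\qquad
 E_a=F_a\oplus\bigoplus_{a\to b}V_b .
\]
By \eqref{Al} and \eqref{inter},
\begin{equation}\label{dimE}
 d_l(M_v)=\dim E_a-v_l-v_{l^-}\qquad(a=(l,x)).
\end{equation}

\begin{pro}\label{pro-geom}
Suppose that $\fM_s(v)$ is not empty.
\begin{enumerate}
\item It is smooth of pure dimension $\sum_l\rho_{i_l}v_ld_l(M_v)$.
\item A connected component $X$ of the fixed locus $\fM_s(v)^\sigma$ has no odd
rational cohomology. In particular, its Euler characteristic satisfies
$\eu(X)\ge\dim X+1$.
\end{enumerate}
\end{pro}

\begin{proof}
For $V,V'\in\fM_s(v)$ put
\[
 C^0=\bigoplus_a\Hom(V_a,V'_a),\quad C^1=\bigoplus_a\Hom(V_a,E'_a),\quad
 C^2=\bigoplus_a\Hom(V_a,V'_{a^-}).
\]
For $h\in C^1$ let $h_{ba}:V_a\to V'_b$ denote a component of $h_a$. Define
$\partial^0:C^0\to C^1$ and $\partial^1:C^1\to C^2$ by
\[
 (\partial^0g)_a=\iota'_ag_a-\Bigl(0\oplus\bigoplus_{a\to b}g_b\Bigr)\iota_a,
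 \qquad
 (\partial^1h)_a=\tau'_ah_a+\sum_{a\to b}h_{a^-b}\phi_{ba}.
\]
The relations $\tau_a\iota_a=0$ and $\tau'_a\iota'_a=0$ give
$\partial^1\partial^0=0$. Since the $\iota'_a$ are injective, induction on the
level shows that $\partial^0$ is injective.

Next, $\partial^1$ is surjective. Indeed, suppose that
$(\xi_a:V'_{a^-}\to V_a)_a$ annihilates its image under the trace pairing.
Varying the component $h_{a^-b}$ gives
\[
 \phi_{ba}\xi_a+\xi_b\phi_{b^-a^-}=0\qquad(a\to b).
\]
At levels $\le k$ we have $V'_{a^-}=0$, so $\xi_a=0$. At higher levels
$\iota_a=(\phi_{ba})_b$ is injective, so $\xi_a=0$ by induction.

(i) Consider abstract spaces $V_a$ of the given dimensions, together with
injective maps $\iota_a=(J_a,(\phi_{ba})_b):V_a\to E_a$. Their isomorphism
classes are obtained by choosing subspaces $V_a\subset E_a$ level by level. So
they form an iterated Grassmann bundle of dimension $\dim C^1-\dim C^0$.

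If all $\tau_a\iota_a$ vanish, then by \eqref{exact} and induction there is a
unique homomorphism $V\to R$ compatible with the $J_a$, and it is injective.
Thus $\fM_s(v)$ is cut out in the Grassmann bundle by the equations
$\tau_a\iota_a=0$. Their differential is induced by $\partial^1$ with $V'=V$,
which is surjective. Hence $\fM_s(v)$ is smooth, with tangent space
$\ker\partial^1/\im\partial^0$. Its dimension is
$\dim C^1-\dim C^0-\dim C^2$, which has the stated value by \eqref{dimE}.

(ii) The variety $X$ is smooth and projective, since $\sigma$ has finite order.
On $X\times X$ the $C^j$ form a complex of vector bundles with an action of
$\sigma$. So $\mathcal T=(\ker\partial^1/\im\partial^0)^\sigma$ is a vector
bundle. Its restriction to the diagonal is the tangent bundle of $X$, so its
rank is $\dim X$.

The element $h=((J_a,0))_a\in C^1$ is $\sigma$-invariant and lies in
$\ker\partial^1$. It therefore defines a section of $\mathcal T$. The equation
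$h=\partial^0g$ says that $g:V\to V'$ is a homomorphism compatible with the
$J_a$. By the uniqueness in (i), such a $g$ exists exactly when $V=V'$. So the
section vanishes exactly on the diagonal, and the top Chern class of
$\mathcal T$ is a positive multiple of the class of the diagonal
\cite[Proposition 14.1]{Fu}.

Each $(C^j)^\sigma$ is a direct sum of exterior tensor products of bundles on
$X$. Indeed, a free $\sigma$-orbit of vertices contributes one summand of $C^j$,
and a fixed vertex contributes the $\Hom$ bundles between eigenbundles with
equal eigenvalues. Hence the Chern classes of $\mathcal T$, and with them the
class of the diagonal, lie in $H^{\rm even}(X)\otimes H^{\rm even}(X)$. The
diagonal acts as the identity on $H^*(X,\mathbb Q)$, so the odd cohomology
vanishes. The powers of an ample class give the inequality.
\end{proof}

\subsection{Correspondence to the monomial realizations}
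The definitions of $D_r$ and $Z_{k,r}$, and Lemma \ref{lem-D}, apply to the
extended sequence for all integers $k\le r$.

\begin{pro}\label{pro-euler}
For $k\le r$ we have
\begin{equation}\label{euler}
 Z_{k,r}=\sum_v\eu\bigl(\fM_1(v)^\sigma\bigr)M_v,
\end{equation}
where $v$ is subject to $v_l=0$ for $l^+>r$. The coefficient of $M_v$ is
positive whenever $\fM_1(v)^\sigma\ne\emptyset$. If $r>k$, then
$\supp Z_{k,r}$ is a union of $i_r$-boxes, and $d_r(M_v)=-v_{r^-}$ for every
$M_v$ in it.
\end{pro}

\begin{proof}
Let $G_r$ be the right side of \eqref{euler}. Let $\fX_r$ be the disjoint union
of the varieties $\fM_1(v)^\sigma$ occurring in it. By
Proposition \ref{pro-geom}(ii), each non-empty one contributes a positive
coefficient. Clearly $G_k=c_k$. Let $r>k$ and $i=i_r$. We show that
$G_r=D_r(G_{r-1})$.

Let $\pi$ be the map on $\fX_r$ which forgets the spaces of color $i$. For
$V\in\fX_r$ and $a=(l,x)$ of color $i$, put
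\[
 L_a=\sum_{b\to a}\phi_{ab}(V_b),\qquad
 K_a=\{z\in R_a\mid\phi_{ba}(z)\in V_b\text{ for all }a\to b\}.
\]
No arrow joins two vertices of color $i$. So these spaces depend only on
$\pi(V)$, and the subrepresentations with the same spaces of the other colors
are given by independent choices $L_a\subset V_a\subset K_a$. We have
$L_a=\im\tau_{a^+}$, and $K_a\cong\ker\tau_a$ by \eqref{exact}. By
\eqref{inter}, $E_a=0$ for $l\ge r$. Hence $K_a=0$ for $l\ge r$ and $L_a=0$ for
$l\ge r^-$. Also $d_r(M_v)=-v_{r^-}$ by \eqref{dimE}.

The choice $V_a=L_a$ therefore gives a point of $\fX_{r-1}$. Let $M_0$ be its
monomial. By \eqref{dimE},
\[
 d_l(M_0)=\dim E_a-\dim L_a-\dim L_{a^-}=\dim K_a/L_a\qquad(i_l=i).
\]
This number is non-negative, and it vanishes for $l\ge r$.

The fiber of $\pi$ is the product, over the levels $l<r$ of color $i$, of the
varieties of $\sigma$-stable choices at level $l$. Consider the choices with
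$\dim V_a/L_a=u$, where $0\le u\le d_l(M_0)$. If $\rho_i>1$, they form the
Grassmannian of $u$-planes in a space of dimension $d_l(M_0)$. If $\rho_i=1$,
they form the fixed locus of a diagonalizable operator in this Grassmannian. In
both cases the Euler characteristic is $\binom{d_l(M_0)}u$.

So the monomials of the points of this fiber form the $i$-box \eqref{box}, and
$\supp G_r$ is the union of these boxes. The part of the fiber in $\fX_{r-1}$ is
given by $u=0$ at level $r^-$.

Let $\mu(M_0)$ be the Euler characteristic, with compact supports, of the
constructible set of points of $\pi(\fX_r)$ with a given $M_0$. Summing over the
fibers, we obtain
\begin{align*}
 G_r&=\sum_{M_0}\mu(M_0)\,M_0\prod_{l\le r^-,\ i_l=i}(1+A_l^{-1})^{d_l(M_0)},\\
 G_{r-1}&=\sum_{M_0}\mu(M_0)\,M_0\prod_{l<r^-,\ i_l=i}(1+A_l^{-1})^{d_l(M_0)}.
\end{align*}
Lemma \ref{lem-D} now gives $G_r=D_r(G_{r-1})$. Hence $G_r=Z_{k,r}$.
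\end{proof}

For a finitely supported family $\nu=(\nu_k)_{k\in\Z}$ of non-negative integers,
put
\[
 \cS_r(\nu)=\supp\prod_{k\le r}Z_{k,r}^{\nu_k}.
\]
All coefficients are positive, so the support of such a product is the
elementwise product of the supports of its factors.

\begin{pro}\label{pro-rec}
\begin{enumerate}
\item We have $\cS_r(\nu)=c_r^{\nu_r}\cdot\fF_{i_r}\cS_{r-1}(\nu)$. A monomial
$M$ lies in $\cS_r(\nu)$ if and only if
$\te_{i_r}^{\max}(Mc_r^{-\nu_r})\in\cS_{r-1}(\nu)$.
\item Every monomial whose exponent lies in the convex hull of $d(\cS_r(\nu))$
belongs to $\cS_r(\nu)$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $i=i_r$ and $\cS'=\supp\prod_{k<r}Z_{k,r}^{\nu_k}$, so that
$\cS_r(\nu)=c_r^{\nu_r}\cS'$. By Proposition \ref{pro-euler}, $\cS'$ is a union
of $i$-boxes. By Lemma \ref{lem-box}(i) it is a union of $i$-strings.

Again by Proposition \ref{pro-euler}, the elements of $\cS'$ satisfy $d_l=0$ for
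$l>r$ and $d_r\le0$, and those with $d_r=0$ form $\cS_{r-1}(\nu)$. An element
with $d_r<0$ has $\varepsilon_i>0$. So the highest element of each $i$-string in
$\cS'$ lies in the subset $\cS_{r-1}(\nu)$. Both claims follow.

(ii) For such a monomial $M$, some power $M^s$ with $s\ge1$ is a product of $s$
elements of $\cS_r(\nu)$. Thus $M^s\in\cS_r(s\nu)$. We show by induction on $r$
that this implies $M\in\cS_r(\nu)$. For $r\ll0$ both sets are $\{1\}$. In
general, (i) and Lemma \ref{lem-box}(ii) give
\[
 \bigl(\te_{i_r}^{\max}(Mc_r^{-\nu_r})\bigr)^s\in\cS_{r-1}(s\nu).
\]
Apply the induction hypothesis and then (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm-dem}}
Proposition \ref{pro-rec}(i) gives
\begin{equation}\label{dem}
 \supp Z_{k,r}=\fF_{i_r}\cdots\fF_{i_{k+1}}\{c_k\}.
\end{equation}
For $k=k(i)$ and $r=N$, the left side is $\supp\Phi_i$ by
Proposition \ref{pro-Z}, and the right side is $B_w^-(c_k)$. By \eqref{euler}
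the coefficients are the positive integers
\[
 \kappa(M_v)=\eu(\fM_1(v)^\sigma)=\dim H^*(\fM_1(v)^\sigma,\mathbb Q).
\]
The reversed word is also adapted, so the formula for $\Psi_i$ follows from
\eqref{dual}. \qed

\subsection{Proof of Theorem \ref{thm-one}}
By \eqref{dual} we may assume that $F=\Phi_i=Z_{k,N}$. Let $M=M_v$. By
Proposition \ref{pro-geom}(i), $q(M)=\dim\fM_1(v)\ge0$. If $\sigma={\rm id}$,
Proposition \ref{pro-geom}(ii) gives $\kappa(M)\ge q(M)+1$.

(i)$\Rightarrow$(ii). For $\sigma={\rm id}$ this follows from the last
inequality. Let $\sigma$ have order $2$ or $3$. By
Proposition \ref{pro-geom}(ii), it has exactly one fixed point $V$ on
$\fM_1(v)$. The holomorphic Lefschetz formula \cite{AB} gives
\[
 \frac1{\det(1-d\sigma_V)}
 =\sum_j(-1)^j\,{\rm tr}\bigl(\sigma^*\mid H^j(\fM_1(v),\mathcal O)\bigr).
\]
The right side is a non-zero element of $\Z[e^{2\pi\sqrt{-1}/3}]$, so its
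absolute value is at least $1$. The determinant is a product of $q(M)$ factors
$1-\zeta$, where $\zeta\ne1$ is a square or cube root of unity. Each factor has
absolute value at least $\sqrt3$. Hence $q(M)=0$.

(ii)$\Rightarrow$(iii). It suffices to show that
$M^s=M_{v^1}\cdots M_{v^s}$, with all $M_{v^j}\in\supp F$, forces $v^j=v$ for
all $j$. Choose $V^j\in\fM_1(v^j)$. Then $V^1\oplus\dots\oplus V^s$ is a point
of $\fM_s(sv)$. This variety has dimension $s^2q(M)=0$. So the connected group
$GL_s(\C)$, acting through $\C^s$, fixes each of its points. Applying
permutation matrices, we get $V^1=\dots=V^s$.

(iii)$\Rightarrow$(i). We use a standard argument (cf.\ \cite{Fe}). Suppose that
$V\ne V'$ are points of $\fM_1(v)^\sigma$. Then $V+V'$ and $V\cap V'$ lie in
$\fX_N$. Their monomials are distinct elements of $\supp F$ with product $M^2$,
so $d(M)$ is not a vertex. Thus for a vertex, $\fM_1(v)^\sigma$ is a single
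point. \qed

\subsection{Proof of Theorem \ref{thm-hilb}}
We start with two facts about the full crystals. The set $B(c_k)$ is finite and
every color recurs infinitely often. So \eqref{dem} gives
$\supp Z_{k,r}=B(c_k)$ for $r\gg0$. The coefficients in \eqref{euler} do not
depend on $r$. Using the duality as well, we get
\begin{equation}\label{cut}
\begin{aligned}
 \supp\Phi_i&=\Bigl\{c_{k(i)}\prod A_l^{-v_l}\in B(c_{k(i)})\Bigm|
 v_l=0\text{ for }l^+>N\Bigr\},\\
 \supp\Psi_i&=\Bigl\{c_{k'(i)}^{-1}\prod A_l^{v'_l}\in B(c_{k'(i)}^{-1})\Bigm|
 v'_l=0\text{ for }l<1\Bigr\}.
\end{aligned}
\end{equation}
On the whole of these two crystals we have $v_l,v'_l\ge0$, with $v_l=0$ for
$l<1$ and $v'_l=0$ for $l^+>N$.

The second fact is that each $B(c_{k'}^{-1})$ equals $B(c_j)$ for some $j\in\Z$.
Indeed, by Proposition \ref{pro-euler}, $B(c_j)$ is a union of $i$-boxes for
every $i$. By Lemma \ref{lem-box}(i), its lowest element has no positive
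exponent. This element has weight $-\Lambda_{i_j^*}$, so it is the inverse of a
variable of color $i_j^*$. The shift $Y_{m,i}\mapsto Y_{m+1,i}$ shows that every
variable arises in this way.

Now define a homomorphism $\Z^I\times\Z^N\to\Z^I\times\Z^I$,
$(\nu',d)\mapsto(\nu,\nu')$, by
\[
 \sum_i\nu_i\alpha_i=\sum_ld_l\beta_l+\sum_i\nu'_i\alpha_{i^*}.
\]
It maps the exponents of the $2n$ summands $\Phi_i$ and $\alpha_i(t)\Psi_i$ to
the $2n$ standard basis vectors. Therefore $\mathcal C^\vee$ is pointed, and the
elements of $\mathcal H$ are indecomposable in its monoid of lattice points. It
also follows that the extremal rays of $\mathcal C^\vee$ correspond bijectively
to the vertices of the Newton polytopes of the $2n$ summands. By
Theorem \ref{thm-one}, this proves the claim about the facets of $\mathcal C$.
The same argument with the $\Phi_i$ alone applies to the string cone.

It remains to show that $\mathcal H$ generates the monoid. Let $(\nu',d(M))$ be
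a lattice point of $\mathcal C^\vee$, with image $(\nu,\nu')$. Then $\nu_i$ and
$\nu'_i$ are non-negative integers, and $d(M)$ lies in the Newton polytope of
$\prod_i\Phi_i^{\nu_i}\Psi_i^{\nu'_i}$. Enlarge the support of each factor to
the full crystal containing it. By the facts above and
Proposition \ref{pro-rec}(ii), $M$ is a product of $\nu_i$ elements of
$B(c_{k(i)})$ and $\nu'_i$ elements of $B(c_{k'(i)}^{-1})$, for $i\in I$.

Let $v$ and $v'$ be the sums of the corresponding vectors over these factors.
Then
\[
 M=\prod_ic_{k(i)}^{\nu_i}c_{k'(i)}^{-\nu'_i}\cdot\prod_lA_l^{v'_l-v_l}.
\]
The point $d(M)$ lies in the original Newton polytope, and the $d(A_l)$ are
linearly independent. So $v'_l=v_l$ unless $l\ge1$ and $l^+\le N$. Hence $v_l=0$
for $l^+>N$ and $v'_l=0$ for $l<1$. By non-negativity the same holds for each
factor. By \eqref{cut}, the factors are monomials of the $\Phi_i$ and the
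$\Psi_i$. \qed

\section{The decoration for non-adapted words}

\subsection{Main theorem}
A Demazure crystal induces a connected subgraph of the crystal graph. So the
following theorem shows that Theorem \ref{thm-dem} extends to no other word,
whatever the sign and the labelling.

\begin{thm}\label{thm-conv}
Let $\bi$ be a reduced word of $w_0$. Suppose that for some sign $p$ and some
labelling, each set $\supp\Phi_i$ $(i\in I)$ induces a connected subgraph of the
crystal graph of $\cY(p)$. Then $\bi$ is adapted.
\end{thm}

\begin{ex}
In type $A_3$ the word $(1,2,3,2,1,2)$ is not adapted. We have
\[
 \Phi_3=Z_{1,6}=c_1+\frac{c_2c_4}{c_5}+\frac{c_2}{c_6}+\frac{c_3}{c_4c_6}.
\]
The second term has weight $2\Lambda_2-\Lambda_1$, so it does not belong to
$B(c_1)\cong B(\Lambda_1)$.
\end{ex}

\subsection{Proof of Theorem \ref{thm-conv}}
{\sl Step 1: the available monomials $A_{m,i}$.}
The cone in Theorem \ref{thm-bz} contains no line, so the exponents of all the
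$\Phi_i$ span $\R^N$. Hence the vectors $d(M/M')$, with $M,M'$ in the same set
$\supp\Phi_i$, span a space of dimension at least $N-n$. Let $\mathcal A$ be the
set of those $A_{m,i}$ which are such quotients $M/M'$. By connectedness their
exponents span the same space, so $|\mathcal A|\ge N-n$.

An element of $\mathcal A$ involves only the variables $c_1,\dots,c_N$, and it
has degree $0$ by Theorem \ref{thm-closed}. If $A_{m,i}\in\mathcal A$, then
$(Y_{m,i},Y_{m+1,i})=(c_l,c_{l^+})$ for some $l$ with $l^+\le N$. There are only
$N-n$ such $l$. Therefore $m_{l^+}=m_l+1$ for all of them, and
\[
 \mathcal A=\{A_{m_l,i_l}\mid l^+\le N\}.
\]

{\sl Step 2: an adapted word on the same variables.}
The Dynkin diagram is a tree, so there are integers $\xi_i$ with
$\xi_j-\xi_i=1-2p_{ji}$ whenever $\ba_{ij}<0$. Give $Y_{m,i}$ the height
$2m+\xi_i$. The variables of colors $j\ne i$ in $A_{m,i}$ then have height
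$2m+\xi_i+1$.

List $c_1,\dots,c_N$ by weakly increasing height, and let $\bj$ be the resulting
word of colors. The variables of each color come in the same order as in $\bi$.
By Step 1, between two consecutive letters $i$ in $\bj$ there is exactly one
letter $j$ for each $j$ adjacent to $i$. So $\bj$ is adapted, and $\mathcal A$
is its set of monomials \eqref{Al}.

{\sl Step 3: the two words have the same roots.}
Let $\beta'_l$ be the root attached to the variable $c_l$ by the word $\bj$. By
Lemma \ref{lem-ker}, the two gradings have the same kernel. Hence
$\beta_l=\theta(\beta'_l)$ for a linear automorphism $\theta$. The $2N$ roots
$\pm\beta'_l$ are therefore distinct. A word whose associated reflections are
distinct is reduced \cite[Ch.\,IV, \S1, no.\,4]{Bo}, so $\bj$ is a reduced word
of $w_0$. Thus $\theta$ permutes $\Delta_+$, and hence the simple roots.

Let $l_i$ be the last position of color $i$ in $\bi$, and let
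$\theta(\alpha_i)=\alpha_j$. By \eqref{tri} for $\bj$, the root $\alpha_i$
occurs in $\beta'_{l_i}$. So $\alpha_j$ occurs in $\beta_{l_i}$, and \eqref{tri}
for $\bi$ gives $l_j\ge l_i$. A permutation with this property for every $i$ is
the identity. Hence $\beta_l=\beta'_l$ for all $l$.

{\sl Step 4: the two words differ by commutations.}
Let $i=i_N$. The variable $c_N$ is also the last one of color $i$ in $\bj$. Let
$u$ be the product, in reverse order, of the simple reflections which follow it
in $\bj$. Then $u$ lies in the subgroup generated by the $s_j$ with $j\ne i$,
and $u\alpha_i=\beta'_N=\alpha_i$.

The weight $-\alpha_i$ is dominant for this subgroup, so its stabilizer there is
generated by the $s_j$ with $\ba_{ji}=0$. As $\bj$ is reduced, every letter $j$
after $c_N$ satisfies $\ba_{ji}=0$. We can therefore move $c_N$ to the end of
$\bj$ by commutations, which do not change the attached roots.

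Now delete $c_N$ from both words. In both of them this applies $s_i$ to all the
remaining roots, so the argument of this step can be repeated. It follows that
$\bi$ and $\bj$ differ only by commutations. Commutations preserve adaptedness,
so $\bi$ is adapted. \qed

\end{document}
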